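# A local limit theorem for the crossings of shot noise processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a necessary and sufficient condition for the mean number of crossings of a normalized shot noise process to converge, uniformly in the level, to Rice's formula as the intensity grows: it must be a bounded function of the level for one value of the intensity. No conditioning is involved, and the kernel, its derivative and the impulse need only be square integrable. Under moment assumptions we obtain the exact rate, an expansion to any order for $\mathcal C^2$ kernels, and a sharp equivalent at levels proportional to the intensity. For the Gaussian kernel, two conditional statements of Biermé and Desolneux on local extrema become unconditional.

## 1. Introduction

A stationary *shot noise process* is a random function of the form
$$t\mapsto\sum_i\beta_i\,g(t-\tau_i),\qquad t\in\mathbb R. \tag{1}$$
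Here $g$ is the *kernel*, $\{\tau_i\}$ is a Poisson process of constant intensity $\lambda$, and the *impulses* $\beta_i$ are independent marks distributed as a variable $\beta$. After centering and division by $\sqrt\lambda$, the process has a Gaussian limit as $\lambda\to\infty$. By Rice's formula, the limit crosses a level $\alpha$ on average
$$R(\alpha)=\frac1\pi\sqrt{\frac{m_2}{m_0}}\;e^{-\alpha^2/2m_0},\qquad m_0=\mathbb E\beta^2\int g^2,\quad m_2=\mathbb E\beta^2\int g'^2,$$
times per unit length.

Biermé and Desolneux [3] showed that the mean number of crossings of the normalized process converges weakly to $R$. Their Theorem 3 gives uniform convergence, without a rate, for the mean *conditioned* on the presence of at least $\lambda$ points in $[-1,1]$. It requires $\beta=1$, $g\in\mathcal C^4$, $g,g',g''\in L^1$, and that two determinants formed from $g',\dots,g^{(4)}$ do not vanish on $[-1,2]$. The conditioning deals with a real obstacle: for the Gaussian kernel, the marginal density is unbounded at every intensity [3, Proposition 5].

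Later results at a fixed level rely on bounded densities. This is so for the moment bounds of Armentano et al. [1] and for the Kac–Rice formula of Armentano, Azaïs and León [2], both of which are applied to shot noise. For normalized sums of independent isotropic fields, Kuriki and Matsubara [9] expand the Euler characteristic density, which in dimension one is half the crossing rate. They assume a bounded joint density for the field and its first two derivatives, and this excludes the Gaussian kernel. A saddlepoint approximation for such sums is due to Chamandy et al. [5]. Edgeworth expansions have also been used to count the modes of kernel density estimators [8]. For shot noise fields at high intensity, mean perimeters are studied in [4], and a strong coupling with the Gaussian limit is built in [10].

Our aim is to decide exactly when the unconditioned mean converges uniformly to $R$, and how fast. The answer, Theorem 2, has the same form as Gnedenko's local limit theorem for densities, but it does not ask for any bounded density. From [3] we borrow a Fourier representation and the idea of requiring a few Poisson points in a good region. The main new steps are a thinning inequality, which controls the crossings when these points are missing, and two-sided bounds valid at every level.

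Section 2 proves these bounds and deduces continuity in the level. Section 3 contains the main theorem and its large deviation counterpart. Section 4 treats the Gaussian kernel. Two technical proofs are given in the Appendix.

## 2. Crossings of second order shot noise processes

The following assumption is in force throughout:

**(H)** $0<\mathbb E\beta^2<\infty$, and $g\not\equiv0$ is locally absolutely continuous with $g,g'\in L^2(\mathbb R)$.

It only says that $m_0$ and $m_2$ are finite and positive. It implies that $g$ is bounded and vanishes at infinity. We put $g'=0$ where $g$ is not differentiable. Lebesgue measure is written $|B|$, and $\|\cdot\|_\infty$ is the essential supremum. The letters $K$ and $c$ denote positive constants independent of $\lambda$.

Let $F$ be the law of $\beta$ and $\mu=ds\,F(dz)$. The points $(-\tau_i,\beta_i)$ form a Poisson process $\Phi$ of intensity $\lambda\mu$. We work with the compensated integral
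$$X_\lambda(t)=\int z\,g(t+s)\,(\Phi-\lambda\mu)(ds,dz),$$
which is (1) minus its mean when $g\in L^1$. The same integral with $g'$ defines its mean square derivative $X'_\lambda$, and we use the version $X_\lambda(t)=X_\lambda(0)+\int_0^tX'_\lambda$. Set
$$X=X_\lambda(0),\quad X'=X'_\lambda(0),\quad \xi(s,z)=zg(s),\quad\zeta(s,z)=zg'(s).$$
Thus $\int\xi^2d\mu=m_0$, $\int\zeta^2d\mu=m_2$ and $\int\xi\zeta\,d\mu=0$.

The mean numbers of crossings of the process and of a single shot are
$$C_\lambda(x)=\mathbb E\,\#\{t\in[0,1]:X_\lambda(t)=x\},\qquad n(x)=\mathbb E\,\#\{s\in\mathbb R:\beta g(s)=x\}.$$
By the co-area formula and stationarity, for every Borel $f\ge0$,
$$\int fC_\lambda=\mathbb E\big[|X'|f(X)\big],\qquad\int fn=\int|\zeta|f(\xi)\,d\mu. \tag{2}$$

Paths may be constant on an interval. We therefore also consider $C^*_\lambda(x)$, the mean number of connected components of $\{X_\lambda=x\}$ with left endpoint in $(0,1]$.

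If $\mathbb P(X=x)=0$, the level set almost surely contains no rational, so $C^*_\lambda(x)=C_\lambda(x)$. Otherwise it has positive length with positive probability, and $C_\lambda(x)=\infty$. The variable $X$ has atoms if and only if its Lévy measure is finite [12, Theorem 27.4], that is, if and only if
$$L:=|\{g\neq0\}|<\infty .$$
Hence $C^*_\lambda=C_\lambda$ outside a countable set, and everywhere if $L=\infty$.

### 2.1. Boundedness of the mean number of crossings

The condition that will govern uniform convergence is

**(B)** $\|C_{\lambda_0}\|_\infty<\infty$ for some $\lambda_0>0$.

Let $b(r)$ be the probability that a Poisson variable of mean $r$ is at most $3$.

**Proposition 1.** *Let $A\subset\mathbb R^2$ be a Borel set with $a=\mu(A)<\infty$, and let $G=\{\Phi(A)\ge4\}$.*

1. *For $0<\lambda_0\le\lambda$ and every Borel set $B$,*
$$\mathbb E\big[|X'|\mathbf 1_B(X);G^c\big]\le\frac{\lambda}{\lambda_0}\,\|C_{\lambda_0}\|_\infty\,b\big(a(\lambda-\lambda_0)\big)\,|B|. \tag{3}$$
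2. *If $g'\in L^1$, then for every Borel $f\ge0$,*
$$\mathbb E\big[|X'|f(X);G^c\big]\le\lambda\,\mathbb E\Big[\int f(X+y)\,n(y)\,dy;\,G^c\Big]. \tag{4}$$

*Proof.* Write $\Phi=\Phi_1+\Phi_2$, with independent Poisson processes of intensities $\lambda_0\mu$ and $(\lambda-\lambda_0)\mu$. Accordingly, $X=X_{(1)}+X_{(2)}$ and $X'=X'_{(1)}+X'_{(2)}$. Given $\Phi$, each point belongs to $\Phi_1$ with probability $\lambda_0/\lambda$. Therefore
$$\mathbb E[X'_{(1)}\mid\Phi]=\frac{\lambda_0}{\lambda}X'.$$
This is immediate if $\zeta\in L^1(\mu)$, and follows in general by approximation in $L^2(\mu)$. Since $G^c\subset\{\Phi_2(A)\le3\}$, Jensen's inequality bounds the left side of (3) by
$$\frac\lambda{\lambda_0}\,\mathbb E\big[|X'_{(1)}|\mathbf 1_B(X_{(1)}+X_{(2)});\,\Phi_2(A)\le3\big].$$
Conditioning on $\Phi_2$ and applying (2) at intensity $\lambda_0$ gives (3).

If $g'\in L^1$, then $\int\zeta\,d\mu=0$, so $|X'|\le\int|\zeta|\,d\Phi$. The Mecke formula [11, Theorem 4.1] bounds the left side of (4) by $\lambda\int|\zeta|\,\mathbb E[f(X+\xi);G^c]\,d\mu$. We conclude with (2). ∎

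With $A=\emptyset$, (3) shows that $\|C_\lambda\|_\infty/\lambda$ is nonincreasing in $\lambda$. Inequality (4) makes (B) easy to check. We call $g$ *piecewise monotone* if $\mathbb R$ is a finite union of intervals on which $g$ is monotone.

**Corollary 1.**

1. *We have $\|C_\lambda\|_\infty\le\lambda\|n\|_\infty$. In particular, (B) holds for every $\lambda_0$ if $g$ is piecewise monotone.*
2. *(B) holds if $g'\in L^1$ and $X_{\lambda_0}(0)$ has a bounded density.*
3. *If $L<\infty$, (B) is equivalent to $\|n\|_\infty<\infty$.*

*Proof.* If $\|n\|_\infty<\infty$, then $\int|\zeta|\mathbf 1_{|\xi|\le1}d\mu<\infty$ by (2). As $g$ vanishes at infinity, this forces $g'\in L^1$. When $g'\in L^1$, the function $n$ is integrable, and (4) with $A=\emptyset$ gives $C_\lambda(x)\le\lambda\,\mathbb E\,n(x-X)$ for almost every $x$. Items 1 and 2 follow.

Let $L<\infty$, and recall that $g'=0$ almost everywhere on $\{g=0\}$. If exactly one point $(s,z)$ of $\Phi$ satisfies $g(s)\ne0$, then $(X,X')=(zg(s)-\lambda\int\xi\,d\mu,\;zg'(s))$. Restricting (2) to this event gives $\|C_\lambda\|_\infty\ge\lambda e^{-\lambda L}\|n\|_\infty$. ∎

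**Example (an oscillating kernel).** Take $\beta=1$ and $g\in\mathcal C^\infty_c$, equal to $e^{-s^2/2}$ on $[-1,2]$ and to $e^{-1/(s-3)^2}\sin\frac1{s-3}$ near $3$. Then $n(x)\to\infty$ as $x\to0$, so (B) fails. Yet $g$ satisfies all the hypotheses of [3, Theorem 3]. Under those hypotheses alone, the conditioning therefore cannot be dropped, even if a null set of levels is discarded.

### 2.2. Two-sided bounds at a given level

Let $A\subset\{\zeta\ne0\}$ be a Borel set with $0<a=\mu(A)<\infty$, and let $\mu_A=\mu(\cdot\cap A)/a$. By the co-area formula, the law of $(\xi,\zeta)$ under $\mu_A$ is $p(x,dy)\,dx$, where
$$p(x,dy)=\frac1a\int\sum_{s:\,(s,z)\in A,\ zg(s)=x}\frac{\delta_{zg'(s)}(dy)}{|zg'(s)|}\;F(dz). \tag{5}$$
Let $\chi(u,v)$ be its characteristic function. We call $A$ *admissible* if, under $\mu_A$:

- (a) $\xi$ and $\zeta$ are bounded, and $\xi$ has a bounded density;
- (b) the law of $(\xi,\zeta)$ is not carried by an affine line.

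The next lemma, proved in the Appendix, explains why we need no nondegeneracy hypothesis.

**Lemma 1.** *Up to a $\mu$-null set, $\{\zeta\ne0\}$ is an increasing union of admissible sets. If $g\in\mathcal C^2$, some admissible set satisfies*
$$\sup_{|w|\ge\eta}|\chi(w)|<1\quad\text{for all }\eta>0. \tag{6}$$

Fix an admissible $A$. Put $G=\{\Phi(A)\ge4\}$ and $\psi^A(u,v)=\mathbb E[e^{iuX+ivX'};G]$. Subtracting from $(X,X')$ the sum of $(\xi,\zeta)$ over the points in $A$ leaves a vector $(W,W')$. It is independent of those points, and $\mathbb EW'^2\le K(1+\lambda)^2$. Thus
$$\psi^A=\mathbb E[e^{iuW+ivW'}]\;e^{-a\lambda}\sum_{j\ge4}\frac{(a\lambda\chi)^j}{j!}.$$
The derivatives of $\chi$ are bounded, so
$$|\psi^A|\le M_\lambda,\qquad|\partial_v^2\psi^A|\le K(1+\lambda)^2M_\lambda, \tag{7}$$
where
$$M_\lambda:=e^{-a\lambda}\sum_{j\ge2}\frac{(a\lambda|\chi|)^j}{j!}\le(a\lambda|\chi|)^2e^{-a\lambda(1-|\chi|)}.$$
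Moreover, $\chi(\cdot,v)$ is the Fourier transform of $p_v(x)=\int e^{ivy}p(x,dy)$, and $|p_v|\le p_0\in L^1\cap L^\infty$. Plancherel's theorem gives
$$\sup_v\int|\chi(u,v)|^2\,du<\infty. \tag{8}$$

Following [3, Theorem 1], we introduce the operator
$$Tf(x)=\frac1{2\pi^2}\int_{\mathbb R}\int_0^\infty e^{-iux}\,\frac{2f(u,0)-f(u,v)-f(u,-v)}{v^2}\,dv\,du .$$
For $v\le1$, write the fraction as $-\int_{-1}^1(1-|r|)\,\partial_v^2f(u,rv)\,dr$. This shows that, for any $V\ge1$,
$$\sup_x|Tf(x)|\le\sup_{|v|\le V}\int\big(|f|+|\partial_v^2f|\big)\,du+\int_{|v|>V}\int\frac{|f|}{v^2}\,du\,dv. \tag{9}$$
When the right side is finite, the integral converges absolutely and $Tf$ is continuous. By (7) and (8), this applies to $C^A_\lambda:=T\psi^A$.

**Proposition 2.** *The function $C^A_\lambda$ is a continuous density of the measure $B\mapsto\mathbb E[|X'|\mathbf 1_B(X);G]$. For every $x\in\mathbb R$,*
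$$C^A_\lambda(x)\le C^*_\lambda(x)\le\liminf_{\delta\to0}\frac1{2\delta}\int_{x-\delta}^{x+\delta}C_\lambda. \tag{10}$$

*Proof.* On $G$, choose uniformly a point $(s,z)$ of $\Phi$ in $A$. Set $Y(t)=X_\lambda(t)-zg(t+s)$ and $Y'=X'-zg'(s)$. Given $G$, the point $(s,z)$ has law $\mu_A$ and is independent of $(Y,Y')$. Also, $Y(0)$ has a density, since other points remain in $A$.

For each $x$, define a finite measure $\Pi_x$ by
$$\int f\,d\Pi_x=\mathbb E\Big[\int f(y+Y')\,p(x-Y(0),dy);\,G\Big].$$
Then $\Pi_x(dy)\,dx$ is the law of $(X,X')$ restricted to $G$. The function
$$x\mapsto\int e^{ivy}\,\Pi_x(dy)=\mathbb E\big[e^{ivY'}p_v(x-Y(0));G\big]$$
is the convolution of $p_v\in L^1\cap L^\infty$ with an integrable function, so it is continuous. Its Fourier transform $\psi^A(\cdot,v)$ is integrable, so Fourier inversion holds at every $x$. Since $|y|=\frac1\pi\int_0^\infty(2-2\cos vy)\,v^{-2}dv$, we get
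$$C^A_\lambda(x)=\int|y|\,\Pi_x(dy)\quad\text{for every }x. \tag{11}$$
This proves the first assertion.

*Lower bound.* We use the classical device of counting sign changes on a grid [6]. If $1/h$ is an integer, stationarity gives
$$C^*_\lambda(x)\ge h^{-1}\,\mathbb P\big((X_\lambda(0)-x)(X_\lambda(h)-x)<0\big)\ge\frac1a\int\mathbb E\big[h^{-1}|D_{h,z}|;G\big]\,F(dz).$$
Here $A_z=\{s:(s,z)\in A\}$ and
$$D_{h,z}=\big\{s\in A_z:\ \big(zg(s)+Y(0)-x\big)\big(zg(s+h)+Y(h)-x\big)<0\big\}.$$
By mean square differentiability, we can let $h\to0$ along a sequence such that $(Y(h)-Y(0))/h\to Y'$ almost surely on $G$.

Fix $z$. The points of $A_z$ that are not density points of $A_z$ form a null set. Its image under the absolutely continuous function $zg$ is also null. So, almost surely on $G$, every solution $s_0\in A_z$ of $zg(s_0)=x-Y(0)$ is a density point of $A_z$.

Take such an $s_0$ and put $y=zg'(s_0)\neq0$. At $s=s_0+hr$, the two factors defining $D_{h,z}$, divided by $h$, tend to $yr$ and $yr+y+Y'$. These limits have opposite signs for $r$ in an interval of length $|y+Y'|/|y|$. For finitely many distinct solutions $s_0$, the corresponding intervals in $s$ are disjoint when $h$ is small. Hence
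$$\liminf h^{-1}|D_{h,z}|\ge\sum_{s_0}\frac{|zg'(s_0)+Y'|}{|zg'(s_0)|}.$$
Fatou's lemma, (5) and (11) give $C^*_\lambda(x)\ge C^A_\lambda(x)$.

*Upper bound.* Let $m$ be a positive integer and $N(y)=\#\{t\in(0,m]:X_\lambda(t)=y\}$. Suppose that $t_1<\dots<t_j$ in $(0,m]$ are left endpoints of components of $\{X_\lambda=x\}$. On each $(t_i,t_{i+1})$ the path leaves $x$ and returns to it. For small $\delta$, it therefore takes there at least twice every value in $(x,x+\delta)$, or every value in $(x-\delta,x)$. Consequently,
$$j-1\le\liminf_{\delta\to0}\frac1{2\delta}\int_{x-\delta}^{x+\delta}N(y)\,dy .$$
By Fatou's lemma and stationarity, $mC^*_\lambda(x)-1$ is at most $m$ times the right side of (10). Divide by $m$ and let $m\to\infty$. ∎

By (2), $C_\lambda-C^A_\lambda$ is a density of the measure estimated in (3). Since $C^A_\lambda$ is continuous, (10) yields the key estimate: for $\lambda\ge\lambda_0$ and **every** $x$,
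$$0\le C^*_\lambda(x)-C^A_\lambda(x)\le\frac\lambda{\lambda_0}\,\|C_{\lambda_0}\|_\infty\,b\big(a(\lambda-\lambda_0)\big). \tag{12}$$
A first consequence is an unconditioned counterpart of [3, Theorem 2].

**Theorem 1.** *If $|\{g'\ne0\}|=\infty$ and (B) holds, then $C_\lambda$ is bounded and continuous on $\mathbb R$ for every $\lambda>\lambda_0$.*

*Proof.* Here $L=\infty$, so $C_\lambda=C^*_\lambda$. Lemma 1 provides admissible sets with $a\to\infty$. By (12), $C_\lambda$ is a uniform limit of bounded continuous functions. ∎

## 3. High intensity and Rice's formula

### 3.1. Uniform convergence and asymptotic expansion

The mean number of crossings of $\alpha$ by $X_\lambda/\sqrt\lambda$ is $C_\lambda(\alpha\sqrt\lambda)$. For an integer $k\ge2$, consider the condition

**(M$_k$)** $\mathbb E|\beta|^k<\infty$ and $g'\in L^k(\mathbb R)$.

Condition (M$_2$) is part of (H). Under (M$_k$), both $\xi$ and $\zeta$ belong to $L^2(\mu)\cap L^k(\mu)$. Put
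$$S_\varepsilon(u,v)=\sum_{j=3}^{k}\varepsilon^{j-2}\,\frac{i^j}{j!}\int(u\xi+v\zeta)^j\,d\mu .$$
For $j\le k-2$, let $P_j(u,v)$ be the coefficient of $\varepsilon^j$ in $e^{S_\varepsilon}$. Let $\varphi$ be the centered Gaussian density with covariance $\operatorname{diag}(m_0,m_2)$. We define polynomials $Q_j$ by
$$R(\alpha)\,Q_j(\alpha/\sqrt{m_0})=\int|y|\,P_j(i\partial_\alpha,i\partial_y)\varphi(\alpha,y)\,dy,$$
and set
$$R_{k,\lambda}(\alpha)=R(\alpha)\sum_{j=0}^{k-2}\lambda^{-j/2}\,Q_j(\alpha/\sqrt{m_0}).$$

The first polynomials are explicit. Let $H_j$ be the Hermite polynomials and $\kappa_{jl}=m_0^{-j/2}m_2^{-l/2}\int\xi^j\zeta^ld\mu$, so that $\kappa_{21}=0$. For a standard normal variable $U$, the ratio $\mathbb E[|U|H_l(U)]/\mathbb E|U|$ vanishes for odd $l$ and equals $1,-1,3$ for $l=2,4,6$. Hence $Q_0=1$ and
$$Q_1=\frac{\kappa_{30}}6H_3+\frac{\kappa_{12}}2H_1,$$
$$Q_2=\frac{\kappa_{30}^2}{72}H_6+\frac{\kappa_{40}+2\kappa_{30}\kappa_{12}}{24}H_4+\frac{2\kappa_{22}-\kappa_{12}^2}{8}H_2+\frac{\kappa_{03}^2-\kappa_{04}}{24}. \tag{13}$$
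Coefficients of this form already appear in [9]. Our concern is the validity of the expansion. For $C^A_\lambda$ it is given by the next proposition, which is proved in the Appendix.

**Proposition 3.** *Assume (M$_k$) and let $A$ be admissible. As $\lambda\to\infty$,*
$$\sup_\alpha\big|C^A_\lambda(\alpha\sqrt\lambda)-R_{k,\lambda}(\alpha)\big|=o(\lambda^{-(k-2)/2})+O(\lambda^{-1}).$$
*If (6) holds, the term $O(\lambda^{-1})$ can be omitted.*

We can now state the main result.

**Theorem 2.** *Assume (H), and let $\lambda\to\infty$.*

1. *The function $\alpha\mapsto C_\lambda(\alpha\sqrt\lambda)$ converges to $R$ in $L^1(\mathbb R)$.*
2. *It converges to $R$ uniformly on $\mathbb R$ if and only if $\sup_xC_{\lambda_0}(x)<\infty$ for some $\lambda_0$. This is equivalent to (B) together with $L=\infty$.*
3. *Whatever the value of $L$, $C^*_\lambda(\alpha\sqrt\lambda)$ converges to $R(\alpha)$ uniformly on $\mathbb R$ if and only if (B) holds.*
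4. *Under (B) and (M$_k$),*
$$\sup_\alpha\big|C^*_\lambda(\alpha\sqrt\lambda)-R_{k,\lambda}(\alpha)\big|=\begin{cases}o(\lambda^{-1/2})&\text{if }k=3,\\ O(\lambda^{-1})&\text{if }k=4,\\ o(\lambda^{-(k-2)/2})&\text{for any }k,\text{ if }g\in\mathcal C^2.\end{cases}$$

*Proof.* Under (B), the right side of (12) is exponentially small in $\lambda$. Lemma 1 and Proposition 3 then give item 4 and, with $k=2$, sufficiency in item 3. Conversely, uniform convergence makes $C^*_\lambda$ bounded for large $\lambda$, which implies (B).

Item 2 follows from item 3. Indeed, $C_\lambda=C^*_\lambda$ if $L=\infty$, whereas every $C_\lambda$ takes the value $+\infty$ if $L<\infty$.

For item 1, (10) and Proposition 3 show that $(R(\alpha)-C_\lambda(\alpha\sqrt\lambda))_+\to0$ pointwise, hence in $L^1$ by domination. The variables $X'/\sqrt\lambda$ have variance $m_2$ and satisfy the central limit theorem, so
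$$\int C_\lambda(\alpha\sqrt\lambda)\,d\alpha=\frac{\mathbb E|X'|}{\sqrt\lambda}\longrightarrow\sqrt{\frac{2m_2}\pi}=\int R .$$
These two facts give convergence in $L^1$. ∎

Under (B) and (M$_3$), the uniform distance to $R$ is thus exactly of order $\lambda^{-1/2}$ whenever $Q_1\ne0$. This is the case if $\beta=1$ and $g\ge0$.

The conditioned function of [3] has the same expansion, whether or not (B) holds.

**Corollary 2.** *Assume the hypotheses of [3, Theorem 3]. Let $\widetilde C_\lambda(x)$ be the mean number of crossings of $x$ by $X_\lambda$ in $[0,1]$, given at least $\lambda$ points $\tau_i$ in $[-1,1]$. For every $k$,*
$$\sup_\alpha|\widetilde C_\lambda(\alpha\sqrt\lambda)-R_{k,\lambda}(\alpha)|=o(\lambda^{-(k-2)/2}).$$

*Proof.* Here $\beta=1$ and $g'\in L^1\cap L^\infty$, so every (M$_k$) holds. Take an admissible $A$ satisfying (6). Let $\lambda\ge8$, $I_t=[t-1,t+1]\times\mathbb R$ and $G_t=\{\Phi(I_t)\ge\lambda\}$. The function $\mathbb P(G_0)\widetilde C_\lambda$ is continuous by [3, Theorem 2]. By the co-area formula and stationarity, it is a density of $B\mapsto\int_0^1\mathbb E[|X'|\mathbf 1_B(X);G_t]\,dt$.

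For $t\in[0,1]$, [3, Proposition 10] gives $|\int_{t-1}^{t+1}e^{iug(s)}ds|\le K(1+|u|)^{-1/2}$. So, for $D=I_t$ as well as for $D=A$, the third convolution power of the image of $\mu|_D$ under $\xi$ has a density bounded by $K$.

On $\{\Phi(D)\ge4\}$, $|X'|$ is at most the sum of $|\zeta(e_0)|\mathbf 1_{D^3}(e_1,e_2,e_3)$ over quadruples of distinct points of $\Phi$. The multivariate Mecke formula [11, Theorem 4.4] therefore gives, for any set $D'$ and any $r$,
$$\mathbb E\big[|X'|\mathbf 1_B(X);\,\Phi(D)\ge4,\ \Phi(D')<r\big]\le K\lambda^4\,|B|\;\mathbb P(\Phi(D')<r).$$
Apply this with $(D,D',r)=(I_t,A,4)$ and $(A,I_t,\lambda)$, which covers the symmetric difference of $G$ and $G_t$. Both probabilities are exponentially small. Hence so is $\sup|\mathbb P(G_0)\widetilde C_\lambda-C^A_\lambda|$, and Proposition 3 concludes. ∎

### 3.2. Levels proportional to the intensity

Far from the mean, a bound on the absolute error says little. Exponential tilting, used in a related setting in [5], gives a relative error. Define
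$$\Lambda(\theta)=\int(e^{\theta\xi}-1-\theta\xi)\,d\mu,\qquad m_0(\theta)=\int\xi^2e^{\theta\xi}d\mu,\qquad m_2(\theta)=\int\zeta^2e^{\theta\xi}d\mu .$$

**Theorem 3.** *Suppose that $g$ is piecewise monotone, $g'\in L^4$, and $\mathbb Ee^{\theta\beta}<\infty$ for all real $\theta$. Uniformly for $\theta$ in compact sets,*
$$C^*_\lambda\big(\lambda\Lambda'(\theta)\big)=\frac1\pi\sqrt{\frac{m_2(\theta)}{m_0(\theta)}}\;e^{-\lambda(\theta\Lambda'(\theta)-\Lambda(\theta))}\,\big(1+O(\lambda^{-1})\big).$$

For $\beta=1$ and an integrable $g\ge0$, this covers all levels $\lambda x$, $x>0$, of the process (1).

*Proof.* Under $\mathbb P_\theta=e^{\theta X-\lambda\Lambda(\theta)}\mathbb P$, the process $\Phi$ is Poisson with intensity $\lambda\mu_\theta$, where $\mu_\theta=e^{\theta\xi}\mu$. The functions $\zeta(e^{\theta\xi}-1)$ and $\xi\zeta e^{\theta\xi}$ are derivatives in $s$ of functions vanishing at infinity, so their $\mu$-integrals are zero. Under $\mathbb P_\theta$, the pair $(X-\lambda\Lambda'(\theta),X')$ is therefore the compensated integral of $(\xi,\zeta)$, with covariance $\lambda\operatorname{diag}(m_0(\theta),m_2(\theta))$.

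An admissible $A$ remains admissible for $\mu_\theta$, since $\xi$ is bounded on $A$. The proofs of (11) and of Proposition 3 involve only this pair and do not use stationarity, so they apply under $\mathbb P_\theta$.

Their estimates are uniform for $|\theta|\le\Theta$. Indeed, $\mu_\theta\le e^{\Theta|\xi|}\mu$ controls the moments and Taylor remainders, and $m_0(\theta),m_2(\theta)$ are bounded below. Also $c\mu_A\le(\mu_\theta)_A\le K\mu_A$, which gives (8) uniformly and $1-|\chi_\theta|\ge c(1-|\chi|)$.

The continuous density of $B\mapsto\mathbb E_\theta[|X'|\mathbf 1_B(X);G]$ is $e^{\theta x-\lambda\Lambda(\theta)}C^A_\lambda(x)$. Apply Proposition 3 with $k=4$ and $\alpha=0$. Since $Q_1(0)=0$, at $x=\lambda\Lambda'(\theta)$ we get
$$e^{\theta x-\lambda\Lambda(\theta)}C^A_\lambda(x)=\frac1\pi\sqrt{\frac{m_2(\theta)}{m_0(\theta)}}+O(\lambda^{-1}).$$

Finally, $n(y)\le K\,\mathbb P(|\beta|\,\|g\|_\infty\ge|y|)$ for almost every $y$, so $e^{\theta y}n(y)\le K$. Use (4) with $f(x)=e^{\theta x-\lambda\Lambda(\theta)}\mathbf 1_B(x)$, and then (10). For every $x$ this gives
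$$0\le e^{\theta x-\lambda\Lambda(\theta)}\big(C^*_\lambda(x)-C^A_\lambda(x)\big)\le K\lambda\,\mathbb P_\theta(G^c)\le Ke^{-c\lambda}.\qquad∎$$

## 4. Application to the Gaussian kernel

Let $\beta=1$ and $g_\sigma(s)=(\sigma\sqrt{2\pi})^{-1}e^{-s^2/2\sigma^2}$, and write $X_{\lambda,\sigma}$ for the process (1). Both $g_\sigma$ and $g'_\sigma$ are piecewise monotone and take each value at most twice. Theorems 1, 2 and 3 thus apply to both kernels. By Corollary 1 and (10), the mean numbers of crossings of $X_{\lambda,\sigma}$ and $X'_{\lambda,\sigma}$ are at most $2\lambda$ at every level.

Let $\rho(\lambda,\sigma)$ be the mean number of local extrema per unit length. It equals the mean number of zeros of $X'_{\lambda,\sigma}$ in $[0,1]$, and $\rho(\lambda,\sigma)=\sigma^{-1}\rho(\lambda\sigma,1)$ [3, Proposition 9 and Lemma 2]. In [3], its high intensity limit and its monotonicity in $\sigma$ each depend on an unverified moment hypothesis. We now obtain both without any hypothesis.

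**Theorem 4.** *As $\lambda\sigma\to\infty$,*
$$\rho(\lambda,\sigma)=\frac1{\pi\sigma}\sqrt{\frac32}\,\Big(1-\frac d{\lambda\sigma}+O\big((\lambda\sigma)^{-2}\big)\Big),\qquad d=\frac1{24\sqrt\pi}\Big(\frac9{16\sqrt2}-\frac{2048}{6561}\Big)>0.$$
*For every $\lambda>0$, the function $\sigma\mapsto\rho(\lambda,\sigma)$ is nonincreasing and tends to $2\lambda$ as $\sigma\to0$.*

*Proof.* Apply Theorem 2 to the kernel $g_1'$, with $k=6$ and $\alpha=0$. Since $P_j(-w)=(-1)^jP_j(w)$, the polynomials $Q_1$ and $Q_3$ are odd. Gaussian integration gives $m_2/m_0=3/2$, $\kappa_{30}=\kappa_{12}=0$ and
$$\kappa_{40}=\frac3{4\sqrt{2\pi}},\quad\kappa_{22}=\frac7{24\sqrt{2\pi}},\quad\kappa_{04}=\frac{17}{16\sqrt{2\pi}},\quad\kappa_{03}^2=\frac{2048}{6561\sqrt\pi}.$$
By (13), $Q_2(0)=(3\kappa_{40}-6\kappa_{22}-\kappa_{04}+\kappa_{03}^2)/24=-d$. The expansion follows by scaling.

The second assertion is the conclusion of [3, Theorem 4], whose hypothesis is
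$$\mathbb E\,\#\{\sigma\in[\sigma_1,\sigma_0]:X'_{\lambda,\sigma}(0)=0\}<\infty\quad\text{for all }0<\sigma_1<\sigma_0 .$$
To verify it, note that $X'_{\lambda,\sigma}(0)$ is a positive multiple of $f(1/(2\sigma^2))$, where $f(w)=\sum_i\tau_ie^{-w\tau_i^2}$ is holomorphic on $\{\operatorname{Re}w>0\}$. Let $0<w_0<w_1$. Jensen's formula, on the disc of center $w_1$ and radius $w_1-w_0/2$, bounds the number of zeros of $f$ in $[w_0,w_1]$ by
$$K\Big(\log^+\sum_i|\tau_i|e^{-w_0\tau_i^2/2}+\log^+\frac1{|f(w_1)|}\Big).$$
The first term is integrable because the sum is.

For the second term, let $\tau<\tau'$ be the first two points to the right of $s_*=w_1^{-1/2}$. Given all the other points, $\tau$ is uniform on $(s_*,\tau')$. On this interval the derivative of $se^{-w_1s^2}$ is at most $-e^{-w_1\tau'^2}$. So $f(w_1)$ has a conditional density bounded by $D=e^{w_1\tau'^2}/(\tau'-s_*)$, and
$$\mathbb E\log^+\frac1{|f(w_1)|}\le\mathbb E\int_0^\infty\min(1,2De^{-r})\,dr\le1+\mathbb E\log^+(2D).$$
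This is finite because $\tau'-s_*$ has a Gamma law. ∎

## Appendix

### A.1. Proof of Lemma 1

Let $D_i=\{|s|\le i,\ |z|\le i,\ 0<|\zeta|\le i\}$. By (5), the image of $\mu|_{D_i}$ under $\xi$ has a density $f_i$, which we may take finite. The countably many sets $D_i\cap\{f_i(\xi)\le j\}$ cover $\{\zeta\neq0\}$. Their finite unions of positive measure satisfy (a). Choose an increasing sequence of such unions that exhausts $\{\zeta\ne0\}$.

Suppose that none of them satisfies (b). Then a single relation $c_1\xi+c_2\zeta=c_3$, with $(c_1,c_2)\neq0$, holds almost everywhere on $\{\zeta\ne0\}$. Multiplying by $\zeta$, we find $z\ne0$ such that
$$c_1z^2gg'+c_2z^2g'^2=c_3zg'\quad\text{almost everywhere on }\mathbb R .$$
Integrating over $[-r,r]$ and letting $r\to\infty$ gives $c_2=0$. Then $\xi$ is constant on $\{\zeta\neq0\}$, which contradicts (a). So the sets of the sequence are admissible from some rank on.

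Now let $g\in\mathcal C^2$, and let $J$ be a connected component of $\{g'\ne0\}$. If $g''/g'$ were constant on $J$, then $g'$ would be a nonzero multiple of an exponential there. It could not vanish at a finite endpoint, so $J=\mathbb R$, contradicting $g'\in L^2$. Hence there are $s_1,s_2\in J$ at which the vectors $(g',g'')$ are linearly independent.

Let $I\subset J$ be a compact interval containing $s_1,s_2$ in its interior. Choose $j$ such that $Z=\{1/j\le|z|\le j\}$ has $F(Z)>0$. The set $I\times Z$ satisfies (a), so its union $A$ with an admissible set is admissible. For all $z,z'\in Z$, the map
$$(s,s')\mapsto z\,(g,g')(s)+z'\,(g,g')(s')$$
has nonzero Jacobian on a fixed neighborhood of $(s_1,s_2)$. Thus $\chi^2$ is the characteristic function of a law with a nonzero absolutely continuous part. The Riemann–Lebesgue lemma and continuity give (6). ∎

### A.2. Proof of Proposition 3

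The first two steps adapt the classical proof of the Edgeworth expansion for densities [7, Chapter XVI]. Put $\varepsilon=\lambda^{-1/2}$, $w=(u,v)$ and
$$q(w)=\tfrac12(m_0u^2+m_2v^2),\qquad E_\varepsilon=e^{-q}\sum_{j=0}^{k-2}\varepsilon^jP_j,\qquad f_\varepsilon(w)=\psi^A(\varepsilon w)-E_\varepsilon(w).$$
The function $E_\varepsilon$ is the Fourier transform of $\sum_j\varepsilon^jP_j(i\partial)\varphi$. As in (11), $TE_\varepsilon=R_{k,\lambda}$. The measure $v^{-2}du\,dv$ is invariant under dilations, so
$$C^A_\lambda(\alpha\sqrt\lambda)-R_{k,\lambda}(\alpha)=Tf_\varepsilon(\alpha).$$

By (b), for small $\delta>0$ we have $|\chi(w)|\le e^{-c|w|^2}$ on $\{|w|\le2\delta\}$. By (a), $\sup_{|u|\ge\delta}|\chi(u,0)|<1$ and $\chi$ is Lipschitz. So there is $\eta\in(0,\delta]$ such that
$$|\chi(u,v)|\le1-c\quad\text{for }|u|\ge\delta,\ |v|\le\eta. \tag{14}$$
We apply (9) to $f_\varepsilon$ with $V=\eta/\varepsilon$, and consider three regions.

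**Step 1: $|u|\le\delta/\varepsilon$ and $|v|\le V$.** The characteristic function of $(X,X')$ is $\psi=e^{\lambda\Psi}$, where
$$\Psi(w)=\int\big(e^{i(u\xi+v\zeta)}-1-i(u\xi+v\zeta)\big)\,d\mu$$
is of class $\mathcal C^k$. By Taylor's formula, $\lambda\Psi(\varepsilon w)=-q+S_\varepsilon+r_\varepsilon$, with
$$|\partial_v^lr_\varepsilon(w)|\le\varepsilon^{k-2}|w|^{k-l}\,\omega(\varepsilon|w|),\qquad l=0,1,2.$$
Here $\omega$ is bounded and tends to $0$ at $0$. If $\delta$ was chosen small enough, then $|S_{\varepsilon'}|+|r_\varepsilon|\le q/2$ whenever $\varepsilon|w|\le2\delta$ and $0\le\varepsilon'\le\varepsilon$. Write
$$\psi(\varepsilon w)-E_\varepsilon(w)=e^{-q+S_\varepsilon}\big(e^{r_\varepsilon}-1\big)+e^{-q}\Big(e^{S_\varepsilon}-\sum_{j=0}^{k-2}\varepsilon^jP_j\Big).$$
Use the bounds on $r_\varepsilon$ for the first term and Taylor's formula in $\varepsilon$ for the second. The difference and its second derivative in $v$ are then bounded by
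$$K\varepsilon^{k-2}\big(\omega(\varepsilon|w|)+\varepsilon\big)(1+|w|)^Ke^{-q/2}\le o(\varepsilon^{k-2})\,e^{-q/4},$$
uniformly in the region.

Next, $\psi-\psi^A$ and $\partial_v^2(\psi-\psi^A)$ are bounded by $\mathbb E[1+X'^2;G^c]$. On $G^c$ we have $|X'|\le K+|W'|$, and $W'$ is independent of $G$. This expectation is thus at most $K\lambda^2b(a\lambda)$ for $\lambda\geq1$, which is exponentially small. The range of $u$ has length $2\delta/\varepsilon$, so this region contributes $o(\varepsilon^{k-2})$ to (9).

**Step 2: $|u|>\delta/\varepsilon$ and $|v|\le V$.** By (7), (8) and (14), the contribution of $\psi^A(\varepsilon\,\cdot)$ is at most $K\lambda^Ke^{-c\lambda}$. The contribution of $E_\varepsilon$ is a Gaussian tail and obeys the same bound.

**Step 3: $|v|>V$.** The contribution of $E_\varepsilon$ is again exponentially small. That of $\psi^A(\varepsilon\,\cdot)$ is at most
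$$J_\lambda=\int_{|v|>\eta}\int M_\lambda(u,v)\,\frac{du\,dv}{v^2}.$$
Under (6), the bound on $M_\lambda$ and (8) show that $J_\lambda$ is exponentially small. It remains to prove that $J_\lambda=O(\lambda^{-1})$ in all cases.

For $j\ge1$, the choice of $\delta$, together with (8) and (14), gives
$$\int_{|v|\le\eta}\int|\chi|^{2j}\,du\,dv\le\int_{\mathbb R^2} e^{-2cj|w|^2}dw+K(1-c)^{2j-2}\le\frac Kj .$$
We transfer this bound to other strips by Wiener's classical positivity argument. The function $|\chi|^{2j}$ is a nonnegative characteristic function. The weight $\Delta_r(u,v)=(1-|u|/r)_+(1-|v|/\eta)_+$ has a nonnegative Fourier transform, and translating $\Delta_r$ multiplies that transform by a factor of modulus one. By Parseval's relation, for every $v_0$,
$$\iint|\chi|^{2j}\,\Delta_r(u,v-v_0)\,du\,dv\le\iint|\chi|^{2j}\,\Delta_r(u,v)\,du\,dv\le\frac Kj .$$
Letting $r\to\infty$, the integral of $|\chi|^{2j}$ over any strip $\{|v-v_0|\le\eta/2\}$ is at most $2K/j$. Summing over strips, and using $|\chi|\le1$ for odd exponents, we get
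$$\int_{|v|>\eta}\int|\chi|^j\,\frac{du\,dv}{v^2}\le\frac Kj\quad\text{for all }j\ge2 .$$
Therefore
$$J_\lambda\le Ke^{-a\lambda}\sum_{j\ge2}\frac{(a\lambda)^j}{j\cdot j!}\le\frac K\lambda .\qquad∎$$
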